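\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ks}{\mathsf{ks}}

\title{Near-Quadratic Lower Bounds for Unrestricted\\ Algebraic and Semi-Algebraic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditional near-quadratic size lower bounds for the full Ideal Proof System (IPS) in characteristic zero and for its semi-algebraic analogue, the Cone Proof System (CPS). Nothing is assumed about the depth, degree or multilinearity of a refutation, and arbitrary constants are available at unit cost. The hard instances are single subset-sum equations with $2n$ variables and $n$-bit coefficients. They have circuits of size $O(n)$, and almost all of them require refutations of size $\Omega(n^2/\log n)$. For CPS this is tight up to the logarithmic factor. We also give an explicit equation that has a CPS refutation of size $O(n)$ and requires IPS refutations of size $\Omega(n^2/\log n)$.

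Earlier IPS lower bounds restrict the refutation, charge for its constants, or rest on a conjecture. Our argument rests on a Milnor--Thom bound for polynomial identities: the set of constants for which a circuit of size $S$ computes the zero polynomial has at most $S^{O(S)}$ connected components, whatever the degree of the circuit.
\end{abstract}

\section{Introduction}

Proof complexity asks how long a certificate of unsatisfiability must be. Lower bounds are known for many restricted forms of reasoning. For the strongest proof systems, which may introduce any concept computed by a small circuit, it is difficult even to show that a refutation must be noticeably larger than the statement it refutes. This paper proves such a bound for the strongest algebraic and semi-algebraic systems in common use, with statements and refutations both measured by algebraic circuit size.

\subsection{Algebraic and Semi-Algebraic Proof Systems}

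Polynomial equations $f_i(x)=0$ have no common $0$-$1$ solution exactly when there is an identity
\begin{equation}\label{eq:ns}
\sum_i g_i(x)\,f_i(x)+\sum_j h_j(x)\,(x_j^2-x_j)=1.
\end{equation}
The Ideal Proof System (IPS) of Grochow and Pitassi \cite{GP18} writes this certificate as an algebraic circuit. It simulates Extended Frege, and a super-polynomial IPS lower bound for CNF formulas would separate $\mathsf{VP}$ from $\mathsf{VNP}$.

Over the reals one may also use that squares are non-negative. The resulting system is the Cone Proof System (CPS) of Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT20}. It simulates IPS over the reals, sum-of-squares and the other standard semi-algebraic systems. Whether CPS is strictly stronger than IPS is the central question of \cite{AGHT20}.

\subsection{State of the Art in Lower Bounds for Strong Algebraic Proofs}

The known super-polynomial lower bounds are of three kinds.

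\begin{enumerate}
\item[(i)] \emph{Restricted circuits.} Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} treated multilinear formulas and read-once oblivious branching programs. For the latter, hard CNF formulas are now known \cite{HLT26}. Andrews and Forbes \cite{AF22} treated constant depth, for an instance that has no small constant-depth circuit itself; see also \cite{BHLS26}. Govindasamy, Hakoniemi and Tzameret \cite{GHT22} obtained a constant-depth lower bound for a simple subset-sum variant, provided that the $g_i$ in \eqref{eq:ns} are multilinear, and asked whether this proviso can be dropped. Later work reaches small individual degree \cite{HLT24} and positive characteristic \cite{BLRS25,EGLT25}.

\item[(ii)] \emph{Bit-size.} Alekseev \cite{Ale21} proved an exponential bound for polynomial calculus with extension variables, when constants are charged by their length.

\item[(iii)] \emph{Conditional bounds.} Under the Shub--Smale hypothesis, the equation $1+\sum_i2^{i-1}x_i=0$ is hard for constant-free IPS \cite{AGHT20}. Santhanam and Tzameret \cite{ST21} gave formulas that have no short refutations if $\mathsf{VP}\ne\mathsf{VNP}$, but these are not known to be unsatisfiable.
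\end{enumerate}

For unrestricted IPS or CPS with arbitrary constants, we know of no earlier unconditional lower bound that is superlinear in the circuit size of the instance.

\subsection{Our Results}

For $1\le b\le n$ and weights $a\in\{0,\dots,2^b-1\}^n$, let
\[
\ks_a:=\sum_{i=1}^n a_ix_i-\sum_{j=1}^b2^{j-1}x_{n+j}-\frac12 .
\]
The equation $\ks_a=0$ has no Boolean solution, since an integer is never one half. It has a circuit of size $O(n)$.

\begin{theorem}[Informal; see Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}]\label{thm:intro1}
Let $b=n$. For almost all $a$, every IPS refutation and every CPS refutation of $\ks_a=0$ has size $\Omega(n^2/\log n)$. Each of these equations has a CPS refutation of size $O(n^2)$.
\end{theorem}

For general $b$ the two bounds are $\Omega(nb/\log n)$ and $O(nb)$. The lower bound is therefore superlinear as soon as the weights have super-polynomial magnitude.

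For IPS we can name a hard instance, and it is one that semi-algebraic reasoning finds trivial.

\begin{theorem}[Informal; see Theorem~\ref{thm:sep}]\label{thm:intro2}
Let $a_i=p_i^{1/2^n}$, where $p_i$ is the $i$th prime. The equation $1+\sum_{i=1}^n a_ix_i=0$ has a CPS refutation of size $O(n)$, and all its IPS refutations have size $\Omega(n^2/\log n)$. The same holds for almost all choices of $n$-bit positive integers $a_i$.
\end{theorem}

\paragraph{Significance of the Results and Context.}
Theorem~\ref{thm:intro1} removes both restrictions of \cite{GHT22}, multilinearity and depth. It keeps a single simple axiom and the unit-cost model, in which the magnitude of a constant is not charged. It also extends to refutations that use inequalities. Theorem~\ref{thm:intro2} gives an unconditional polynomial gap between algebraic and semi-algebraic proofs at the level of general circuits.

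The results have three limits. The bounds are polynomial, so the super-polynomial form of the question in \cite{GHT22} remains open. The coefficients of the instances are large, and the bounds do not exceed the number of \emph{bits} in an instance; in particular they say nothing about CNF formulas. Finally, size means the number of nodes at fan-in two, as in \cite{AGHT20}. For unbounded fan-in this amounts to counting wires.

\subsection{Proof Technique}

There are $2^{n^2}$ equations $\ks_a=0$ with $b=n$, and only $s^{O(s)}$ ways to wire a circuit of size $s\geq n$. This alone proves nothing, because a circuit also contains real or complex constants, and one such constant can encode all of $a$. We must show that a refutation cannot exploit such an encoding.

We follow the outline of the knapsack lower bounds of Dobkin and Lipton \cite{DL78} and Ben-Or \cite{Ben83}, which Grigoriev and Karpinski \cite{GK97} extended to randomized computation trees. In the space of real coefficient vectors, the satisfiable equations form a union of hyperplanes, and our instances lie in different chambers of its complement. Fix the wiring of a refutation, and let the coefficients and the constants vary together. The choices that give a valid refutation form an algebraic set. By soundness, each connected component of this set lies over a single chamber. It thus suffices to bound the number of components.

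The difficulty is that a refutation is checked by a polynomial identity. A circuit of size $S$ can have degree $2^{\Omega(S)}$, and about $S$ evaluations are needed to test an identity for all values of the constants at once \cite{HS80}. The Milnor--Thom theorem then gives $2^{O(S^2)}$ components, and hence only a linear lower bound. This loss is real in positive characteristic (Section~\ref{sec:finish}). Our main technical result, Theorem~\ref{thm:components}, replaces $2^{O(S^2)}$ by $S^{O(S)}$ in characteristic zero.

To prove it we detect the zero polynomial by \emph{counting roots}. A nonzero univariate polynomial $G$ satisfies $\deg G^2=2\deg G$. After padding and a generic perturbation, this relation fails by exactly one when $G=0$. The degree is the number of roots counted with multiplicity, and the perturbation keeps all multiplicities at most $S+1$. To say that a point is a root of a given multiplicity takes one evaluation of the circuit, together with derivatives that have low degree in the values of the gates. The indicator function of the identity thus becomes a combination of fibre counts of algebraic sets of low degree in $O(S)$ variables. Integrating against the Euler characteristic turns this into a bound on components.

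The idea of capping multiplicities by a generic perturbation and recovering them from Euler characteristics is Gabrielov's \cite{Gab99}, who used it to bound orders of vanishing along trajectories of vector fields. Euler characteristics were used for decision-tree lower bounds by Yao \cite{Yao95}. Unlike the functional method of \cite{FSTW21,GHT22}, our argument uses the refutation as a formal identity, and not only its values on the Boolean cube.

\section{Preliminaries}

\subsection{Algebraic Circuits and Identity Sets}

An \emph{algebraic circuit} is a directed acyclic graph with one output. Its leaves are labelled by variables or field elements, and each other node adds or multiplies two earlier nodes, which may coincide. Its \emph{size} is the number of nodes. A \emph{squaring gate} multiplies a node by itself. Logarithms are in base two.

A \emph{parametrized circuit} is a circuit over $\CC$ whose variables are divided into \emph{parameters} $u=(u_1,\dots,u_M)$ and ordinary variables $x$. Each parameter labels a leaf, so $M$ is at most the size. If the circuit computes $F(u;x)$, its \emph{identity set} is
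\[
\Id(F):=\{u\in\CC^M: F(u;x)\text{ is the zero polynomial in }x\}.
\]
This is an algebraic set. We identify $\CC^M$ with $\RR^{2M}$, and connectedness refers to the Euclidean topology.

\subsection{Strong Algebraic and Semi-Algebraic Proof Systems}

We only need refutations of one equation $f(x_1,\dots,x_m)=0$. Write $x^2-x$ for the list of Boolean axioms $x_i^2-x_i$.

\begin{definition}[IPS \cite{GP18}]
An \emph{IPS refutation} of $f=0$ is a circuit $C(x,y,z)$ such that $C(x,0,0)=0$ and $C(x,f,x^2-x)=1$ as formal polynomials.
\end{definition}

\begin{definition}[CPS \cite{AGHT20}]
A circuit $C(x,y)$ over $\RR$ is \emph{conic} if every path to the output from an $x$-variable or a negative constant passes through a squaring gate. Let $\mathcal H$ list the polynomials $\pm f$, $\pm(x_i^2-x_i)$, $x_i$ and $1-x_i$. A \emph{CPS refutation} of $f=0$ is a conic circuit such that $C(x,\mathcal H)=-1$ as a formal polynomial.
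\end{definition}

The size of a refutation is the size of $C$. A conic circuit is non-negative whenever $x$ is real and $y\ge0$, so CPS is sound. An IPS refutation over a field of characteristic zero involves only finitely many constants. The field they generate embeds into $\CC$, so we take all IPS refutations to be over $\CC$, except in Section~\ref{sec:depth}.

\subsection{Real Algebraic Geometry}

We use the following standard facts.

\begin{enumerate}
\item[(G1)] \emph{Milnor--Thom} \cite{Mil64}. A subset of $\RR^N$ defined by any number of equations of degree at most $D$ has at most $(2D)^N$ connected components.

\item[(G2)] \emph{Euler characteristic} \cite[Ch.~4]{vdD98}, \cite{Vir88}. There is an integer-valued function $\chi$ on semi-algebraic sets that is additive on disjoint unions and invariant under semi-algebraic homeomorphisms. On compact sets it is the usual, homotopy-invariant, Euler characteristic. For a semi-algebraic $\varphi:A\to\ZZ$ put $\int_A\varphi\,d\chi:=\sum_j j\,\chi(\varphi^{-1}(j))$. This is additive in $\varphi$. If $\pi:Y\to A$ is semi-algebraic with finite fibres, then $\chi(Y)=\int_A|\pi^{-1}(u)|\,d\chi$.

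\item[(G3)] \emph{Stratifications} \cite[Ch.~9]{BCR98}, \cite[Part~I]{GM88}. A real algebraic set has a finite Whitney stratification into connected semi-algebraic manifolds. A point is \emph{critical} for a polynomial $\rho$ if it is critical for the restriction of $\rho$ to its stratum. There are finitely many critical values. Let $X$ be a closed Whitney stratified set on which the sublevel sets of $\rho$ are compact. If $[r,r']$ contains no critical value, then $X\cap\{\rho\le r\}$ and $X\cap\{\rho\le r'\}$ are homotopy equivalent (Thom's isotopy lemma). This applies to a compact manifold with boundary, stratified by its interior and its boundary.

\item[(G4)] \emph{Consequences of Hardt triviality} \cite[Ch.~9]{BCR98}. A closed semi-algebraic set $X$ is semi-algebraically homeomorphic to $X\cap\{|v|<T\}$ for all large $T$. If $X$ is compact and $Q\ge0$ is a polynomial, then $X\cap\{Q=0\}$ is homotopy equivalent to $X\cap\{Q\le\eta\}$ for all small $\eta>0$.

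\item[(G5)] \emph{Choice} \cite[Chs.~6--7]{vdD98}. If the projection of a semi-algebraic set to $\RR^N$ has non-empty interior, then it has a $C^1$ section over some non-empty open set.
\end{enumerate}

\section{The Lower Bound}\label{sec:lower}

The precise form of the lower bound is the following.

\begin{theorem}[Main]\label{thm:main}
There are constants $c_0,c_1>0$ such that the following holds for all large $n$ and all integers $b$ with $c_1\log n\le b\le n$. Of the $2^{nb}$ equations $\ks_a=0$ with $a\in\{0,\dots,2^b-1\}^n$, at most $2^{nb/2}$ have an IPS refutation or a CPS refutation of size at most $c_0\,nb/\log n$.
\end{theorem}

It follows from a statement about circuits alone.

\begin{theorem}\label{thm:components}
Let $F$ be computed by a parametrized circuit of size $S\ge2$ with $M$ parameters, and let $W$ be a real affine subspace of $\CC^M$. Then $\Id(F)\cap W$ has at most $S^{O(S)}$ connected components. The implied constant is absolute.
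\end{theorem}

For a coefficient vector $a=(a_0,\dots,a_m)$ write $f_a:=a_0+\sum_{i=1}^m a_ix_i$. A \emph{chamber} is a connected component of the set of $a\in\RR^{m+1}$ for which $f_a$ has no Boolean root. For each $\alpha\in\{0,1\}^m$, the sign of $f_a(\alpha)$ is constant on every chamber.

\begin{corollary}\label{cor:chambers}
At most $(s+m)^{O(s+m)}$ chambers contain a point $a$ such that $f_a=0$ has an IPS or CPS refutation of size at most $s$.
\end{corollary}

\begin{proof}[Proof from Theorem~\ref{thm:components}]
The \emph{shape} of an IPS refutation is obtained by replacing each constant leaf by a new parameter $u_i$. In the shape of a CPS refutation we replace each non-negative constant by $u_i^2$ and each negative constant by $-u_i^2$. Every real choice of the parameters then gives a conic circuit. Listing the nodes in topological order shows that refutations of size at most $s$ have $(s+m)^{O(s)}$ shapes.

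Regard the coefficients $a$ as parameters too. For a shape $\Gamma$ define
\begin{align}
F_\Gamma(a,u;x)&:=\Gamma(u;x,f_a,x^2-x)-\Gamma(u;x,0,0)-1&&\text{for IPS},\label{eq:FGamma}\\
F_\Gamma(a,u;x)&:=\Gamma(u;x,\mathcal H)+1&&\text{for CPS}.\notag
\end{align}
This has a parametrized circuit of size $O(s+m)$. Let $W$ be the subspace on which $a$ is real, and for CPS also $u$. If $a$ is real and $f_a=0$ has a refutation of shape $\Gamma$, then $a$ lies in the projection of $\Id(F_\Gamma)\cap W$.

Suppose that $(a,u)\in W$ and that $f_a$ has a Boolean root $\alpha$. Then $F_\Gamma(a,u;\alpha)=-1$ in the IPS case, and $F_\Gamma(a,u;\alpha)\ge1$ in the CPS case. So $(a,u)\notin\Id(F_\Gamma)$. It follows that each connected component of $\Id(F_\Gamma)\cap W$ projects into one chamber. Apply Theorem~\ref{thm:components} and sum over the shapes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Corollary~\ref{cor:chambers}]
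The $2^{nb}$ polynomials $\ks_a$ lie in different chambers. Indeed, suppose $a_i<a_i'$. Set $x_i=1$, set the other variables among $x_1,\dots,x_n$ to $0$, and let $x_{n+1},\dots,x_{n+b}$ be the binary digits of $a_i$. At this point $\ks_a=-\frac12$ and $\ks_{a'}\ge\frac12$.

Take $m=n+b\le2n$ and $s=c_0nb/\log n$, with $c_0\le1$. Then $\log(s+m)=O(\log n)$. By Corollary~\ref{cor:chambers}, at most $2^{O(c_0nb+n\log n)}$ of the equations have refutations of size at most $s$. This is at most $2^{nb/2}$ when $c_0$ is small enough and $c_1$ is large enough.
\end{proof}

It remains to prove Theorem~\ref{thm:components}. Fix $F$, $S$, $M$ and $W$ as in its statement. We may assume $M\ge1$.

\subsection{Detecting Identities by Counting Roots}

We first pass to one variable. The next lemma is the test-sequence argument of Heintz and Schnorr \cite{HS80}.

\begin{lemma}\label{lem:curve}
There is a tuple $\gamma(t)$ of univariate polynomials of degree at most $M$ such that $G(u;t):=F(u;\gamma(t))$ satisfies $\Id(G)=\Id(F)$.
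\end{lemma}

\begin{proof}
We choose points $\xi_0,\dots,\xi_M$ in turn. Let $V_j\subseteq\CC^M$ be the common zero set of the polynomials $F(\,\cdot\,;\xi_i)$ with $i<j$. We maintain that every irreducible component of $V_j$ not contained in $\Id(F)$ has dimension at most $M-j$. This is clear for $j=0$.

Given $V_j$, pick on each such component a point $u\notin\Id(F)$. Choose $\xi_j$ so that these finitely many nonzero polynomials $F(u;\cdot\,)$ are all nonzero at $\xi_j$. Then $V_{j+1}$ meets each such component in a proper closed subset, and the dimension drops.

Hence $V_{M+1}=\Id(F)$. Take $\gamma$ with $\gamma(j)=\xi_j$ for $j=0,\dots,M$.
\end{proof}

\begin{lemma}\label{lem:perturb}
There is a polynomial $R(t)$ of degree exactly $M+1$ with the following property. For $e\in\{1,2\}$ and every $u\in\CC^M$, all roots of
\[
H_e(u;t):=t^{M+2}\,G(u;t)^e-R(t)
\]
have multiplicity at most $M+1$.
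\end{lemma}

\begin{proof}
Suppose $\deg R\le M+1$ and $H_e(u;\cdot\,)$ vanishes to order at least $M+2$ at $\tau$. Then $R$ is the Taylor polynomial of degree $M+1$ of $t^{M+2}G(u;t)^e$ at $\tau$. The coefficients of this Taylor polynomial are polynomials in $(u,\tau)$. So the bad choices of $R$ lie in the images of two polynomial maps from $\CC^{M+1}$ to $\CC^{M+2}$, and these are not Zariski dense. Choose $R$ outside them, with nonzero coefficient of $t^{M+1}$.
\end{proof}

For $e\in\{1,2\}$ and $1\le k\le M+1$, define the \emph{root set}
\[
Y_{e,k}:=\{(u,t)\in W\times\CC:\ \partial_t^{\,j}H_e(u;t)=0\text{ for }0\le j<k\}.
\]
No $H_e(u;\cdot\,)$ is the zero polynomial, so the projection of $Y_{e,k}$ to $W$ has finite fibres. Let $N_{e,k}(u)$ be the size of the fibre over $u$.

\begin{lemma}\label{lem:indicator}
For every $u\in W$,
\[
\mathbf 1_{\Id(F)}(u)=M+2-2\sum_{k=1}^{M+1}N_{1,k}(u)+\sum_{k=1}^{M+1}N_{2,k}(u).
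\]
\end{lemma}

\begin{proof}
A root of multiplicity $\mu\le M+1$ lies in $Y_{e,k}$ for exactly $\mu$ values of $k$. By Lemma~\ref{lem:perturb}, then, $\sum_kN_{e,k}(u)=\deg_tH_e(u;t)$.

If $u\in\Id(F)$, both degrees equal $M+1$, and the right-hand side is $1$. Otherwise $G(u;\cdot\,)$ is nonzero, say of degree $d$. The two degrees are then $M+2+d$ and $M+2+2d$, and the right-hand side is $0$.
\end{proof}

\subsection{Root Sets Have Low Degree}

The polynomials $H_e$ may have exponential degree. We remove this by taking the values of the nodes as new coordinates. The point is that one copy of the circuit serves for all the derivatives.

\begin{lemma}\label{lem:lowdeg}
Each $Y_{e,k}$ is semi-algebraically homeomorphic, by a map that preserves $u$, to a subset of $\RR^N$ with $N\le6S$ that is defined by equations of degree at most $7S^2$.
\end{lemma}

\begin{proof}
Introduce a complex coordinate $w_g$ for each node $g$ of the circuit for $F$. We impose one equation for each node, and define a derivation $\delta$ of $\CC[u,t,w]$, as follows. Put $\delta u_i=0$ and $\delta t=1$, and proceed in topological order:
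\[
\begin{array}{l|l|l}
\text{node }g&\text{equation}&\delta w_g\\\hline
\text{parameter or constant }\lambda&w_g=\lambda&0\\
\text{variable }x_i&w_g=\gamma_i(t)&\gamma_i'(t)\\
h+h'&w_g=w_h+w_{h'}&\delta w_h+\delta w_{h'}\\
h\times h'&w_g=w_hw_{h'}&w_h\,\delta w_{h'}+w_{h'}\,\delta w_h
\end{array}
\]
The equations determine each $w_g$ as a polynomial in $(u,t)$. Under this substitution $\delta$ becomes $\partial_t$, and the output coordinate $w_{\rm out}$ becomes $G$.

At a leaf, $\deg\delta w_g\le M\le S$, and each further node raises this degree by at most one. So $\deg\delta w_g\le2S$ for all $g$, and applying $\delta$ raises the degree of any polynomial by at most $2S$. Now add the equations
\[
\delta^j\bigl(t^{M+2}w_{\rm out}^{\,e}-R(t)\bigr)=0\qquad(0\le j<k)
\]
and the linear equations of $W$. Since $j\le M$, all degrees are at most $M+4+2SM\le7S^2$. The solution set is the graph of a polynomial map on $Y_{e,k}$. Taking real and imaginary parts gives $N=2(M+1+S)\le6S$ real coordinates.
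\end{proof}

\subsection{From Euler Characteristics to Components}

The Euler characteristic of a set does not bound its number of components, because of cancellation. We therefore sweep the set by a growing ball and count how often the Euler characteristic changes.

For $h:\RR\to\ZZ$, let $\ch(h)$ be the supremum, over all sequences $r_1<\dots<r_L$, of the number of $j$ with $h(r_j)\ne h(r_{j+1})$. If $h$ is a linear combination of $h_1,\dots,h_q$, then $\ch(h)\le\sum_i\ch(h_i)$. For a real algebraic set $X$ and a polynomial $\rho$, put
\[
\chi_{X,\rho}(r):=\chi\bigl(X\cap\{\rho\le r\}\bigr).
\]
The first lemma has no degree hypothesis, and will be applied to the identity set.

\begin{lemma}\label{lem:many}
For every real algebraic set $X\subseteq\RR^N$ there is a point $p$ such that, with $\rho(v)=|v-p|^2$, the number of connected components of $X$ is at most $\ch(\chi_{X,\rho})$.
\end{lemma}

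\begin{proof}
Stratify $X$ as in (G3). A point $v$ is critical for $|v-p|^2$ exactly when $v-p$ is orthogonal to the stratum at $v$.

We claim that for some $p$, distinct critical points have distinct critical values. Suppose not. There are finitely many pairs of strata, so (G5) gives an open set of points $p$ and $C^1$ maps $v(p)\ne v'(p)$ on it, each with values in one stratum, such that both points are critical and $|v(p)-p|^2=|v'(p)-p|^2$. The derivative of $v(p)$ is tangent to its stratum, and so is orthogonal to $v(p)-p$. Hence the gradient of the left-hand side is $2(p-v(p))$. Likewise that of the right-hand side is $2(p-v'(p))$. So $v(p)=v'(p)$, a contradiction.

Fix such a $p$, and take $\varepsilon>0$ smaller than the gap between any two critical values. Let $K$ be a component of $X$, and let $r_K$ be the minimum of $\rho$ on the closed set $K$. Every minimizer is critical. Hence the minimizer is unique, and no other component has a critical value in $[r_K-\varepsilon,r_K]$. By (G3), the contribution of each other component to $\chi_{X,\rho}$ is the same at the two ends of this interval. The contribution of $K$ goes from $0$ to $1$. So $\chi_{X,\rho}$ changes across the interval. The intervals of different components are disjoint.
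\end{proof}

The second lemma is a variant of Milnor's argument \cite{Mil64}, and will be applied to the root sets.

\begin{lemma}\label{lem:few}
Let $D\ge2$. If $Y\subseteq\RR^N$ is defined by equations of degree at most $D$, and $\deg\rho\le D$, then $\ch(\chi_{Y,\rho})\le4(4D)^{N+2}$.
\end{lemma}

\begin{proof}
Fix $r_1<\dots<r_L$. Add a coordinate $v_0$ with the equation $v_0=\rho$, so that $Y\subseteq\RR^{N+1}$ and $\rho$ is a coordinate.

We first reduce to compact sets. For large $T$ let
\[
Y':=Y\cap\{|v|^2=T^2\},\qquad Y'':=\{(v,w)\in Y\times\RR:\ |v|^2+w^2=T^2\}.
\]
The set $Y''$ consists of one copy of $Y'$ and two copies of $Y\cap\{|v|<T\}$. By (G2) and (G4), if $T$ is large enough, then for every $j$
\[
2\chi_{Y,v_0}(r_j)=\chi_{Y'',v_0}(r_j)-\chi_{Y',v_0}(r_j).
\]
It suffices to show that each term on the right changes at most $2(4D)^{N+2}$ times along the sequence.

Let $Z$ be $Y'$ or $Y''$, and let $Q$ be the sum of the squares of its defining equations. Then $\deg Q\le2D$. The sublevel sets of $Q$ are compact, because one of the equations defines a sphere. For small $\eta>0$ the set $Z_\eta:=\{Q\le\eta\}$ is a compact manifold with smooth boundary. By (G4), we may also assume that $\chi_{Z,v_0}(r_j)=\chi(Z_\eta\cap\{v_0\le r_j\})$ for every $j$.

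The critical points of $v_0$ on $Z_\eta$ are the points where $Q=\eta$ and all partial derivatives of $Q$ other than $\partial Q/\partial v_0$ vanish. By (G1) this set has at most $(4D)^{N+2}$ components. There are finitely many critical values, so $v_0$ is constant on each component. By (G3), a change between $r_j$ and $r_{j+1}$ requires a critical value in $[r_j,r_{j+1}]$. Each critical value lies in at most two of these intervals.
\end{proof}

\subsection{Components of Identity Sets}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $X:=\Id(F)\cap W$, and choose $\rho(u)=|u-p|^2$ by Lemma~\ref{lem:many}. Regard $\rho$ also as a function on each root set. Integrate Lemma~\ref{lem:indicator} over $W\cap\{\rho\le r\}$. By (G2) this gives, for every $r$,
\[
\chi_{X,\rho}(r)=(M+2)\,\chi_{W,\rho}(r)-2\sum_{k=1}^{M+1}\chi_{Y_{1,k},\rho}(r)+\sum_{k=1}^{M+1}\chi_{Y_{2,k},\rho}(r).
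\]
By Lemmas~\ref{lem:lowdeg} and~\ref{lem:few}, each of the $2M+3$ functions on the right changes at most $4(28S^2)^{6S+2}$ times. So the number of components of $X$ is at most
\[
\ch(\chi_{X,\rho})\le(2S+3)\cdot4\,(28S^2)^{6S+2}=S^{O(S)}.\qedhere
\]
\end{proof}

\noindent\textbf{Comment:} The bound is optimal up to the constant in the exponent. The polynomial $\prod_{i=1}^k(x-u_i)-\prod_{i=1}^k(x-i)$ has size $O(k)$, and its identity set consists of $k!$ points. Characteristic zero is essential. In a fixed characteristic $p$, with $q=p^k$, the polynomial $(\sum_{i=1}^ku_ix^i)^q-\sum_{i=1}^ku_ix^{qi}$ has size $O(k)$, and its identity set $\FF_q^k$ consists of $p^{k^2}$ points.

\section{Tightness and Explicit Instances}

\subsection{An Upper Bound for CPS}

\begin{proposition}\label{prop:upper}
For $1\le b\le n$, every equation $\ks_a=0$ has a CPS refutation of size $O(nb)$.
\end{proposition}

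\begin{proof}
We add the weights in binary, in the spirit of \cite{AGHT20}, building the circuit node by node. Call a polynomial \emph{available} if a node computes it from $x$ and constants. Call it \emph{certified} if a node with a conic subcircuit computes it once $\mathcal H$ is substituted. Call $q$ \emph{null} if both $q$ and $-q$ are certified.

Non-negative constants and squares of available polynomials are certified, and so are sums and products of certified polynomials. If $g$ is available and $q$ is null, then $gq$ is null, because
\[
\pm gq=\tfrac14(g+1)^2(\pm q)+\tfrac14(g-1)^2(\mp q).
\]
Each of these steps takes $O(1)$ nodes.

A \emph{bit} is an available $w$ such that $w^2-w$ is null. Then $1-w$ is a bit, and $w=w^2-(w^2-w)$ is certified. Given bits $v_1,v_2,v_3$, put
\[
c:=v_1v_2+v_1v_3+v_2v_3-2v_1v_2v_3,\qquad d:=v_1+v_2+v_3-2c.
\]
Both take Boolean values on Boolean inputs. So $c^2-c$ and $d^2-d$ are fixed polynomial combinations of the $v_i^2-v_i$. Thus $O(1)$ nodes turn three bits into two bits with $v_1+v_2+v_3=d+2c$ as a formal identity.

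Expand the weights in
\[
\ks_a+2^b-\tfrac12=\sum_ia_ix_i+\sum_j2^{j-1}(1-x_{n+j})
\]
in binary. This gives $b$ columns of at most $n+1$ bits each. Starting from the lowest, reduce each column to one bit by the step above, padding with the bit $0$ when needed and passing the carries to the next column. No column receives more than $n+1$ carries. With $O(nb)$ nodes we obtain
\[
\ks_a+2^b-\tfrac12=V+2^bH,\qquad V=\sum_{j<b}2^jw_j,\qquad H=h_1+\dots+h_\ell,
\]
where the $w_j$ and $h_i$ are bits and $\ell\le n+1$.

Let $U:=\sum_{j<b}2^j(1-w_j)$. With $O(n)$ more nodes we certify $U$, $V$ and
\[
H(H-1)=\sum_i(h_i^2-h_i)+2\sum_ih_i(h_1+\dots+h_{i-1}).
\]
We have $2^bH=\ks_a+U+\frac12$ and $2^b(H-1)=\ks_a-V-\frac12$. Multiplying these gives
\[
4^bH(H-1)+UV+\tfrac12(U+V)-(\ks_a+U-V)\,\ks_a=-\tfrac14 .
\]
The left-hand side is certified, since $\ks_a$ is null. Multiply it by $4$.
\end{proof}

\subsection{Separating IPS from CPS}

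The equations $1+\sum_ia_ix_i=0$ with positive weights all lie in one chamber, so Corollary~\ref{cor:chambers} does not apply to them directly. However, an automorphism of $\CC$ maps IPS refutations to IPS refutations of the same size. This lets us move between chambers.

\begin{theorem}\label{thm:sep}
There is a constant $c>0$ such that, for all large $n$, the equation $1+\sum_{i=1}^na_ix_i=0$ has no IPS refutation of size at most $cn^2/\log n$ in each of the following cases:
\begin{enumerate}
\item[(a)] the $a_i$ are algebraically independent over $\QQ$;
\item[(b)] for all but a $2^{-n^2/4}$ fraction of $a\in A_1\times\dots\times A_n$, where $A_1,\dots,A_n\subseteq\CC$ are any sets of size $2^n$;
\item[(c)] $a_i$ is the positive real $2^n$th root of the $i$th prime $p_i$.
\end{enumerate}
Whenever the $a_i$ are non-negative reals, the equation has a CPS refutation of size $O(n)$.
\end{theorem}

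\begin{proof}
For the last statement, use $-(1+\sum_ia_ix_i)+\sum_ia_ix_i=-1$ and the axioms $x_i\ge0$.

(a) Setting a variable and the placeholder of its Boolean axiom to $0$ gives a refutation of the restricted equation. So we may assume that $n=2k$. Consider the $2^{k^2}$ polynomials $\ks_{a'}$ with $k$ weights of $k$ bits each. The polynomials $-2\,\ks_{a'}$ have constant term $1$, and lie in different chambers by the proof of Theorem~\ref{thm:main}. Chambers are open, so we can perturb the other $2k$ coefficients of each one to algebraically independent reals without changing its chamber.

Any two algebraically independent $n$-tuples are related by an automorphism of $\CC$. A refutation of size $s$ for one such tuple therefore gives refutations of size $s$ in $2^{k^2}$ chambers. By Corollary~\ref{cor:chambers}, $s=\Omega(n^2/\log n)$.

(b) Let $s=cn^2/\log n$. Fix an IPS shape $\Gamma$ arising from size at most $s$, and let $V:=\Id(F_\Gamma)$, with $F_\Gamma$ as in \eqref{eq:FGamma} and $a_0$ set to $1$. Every point $(a,u)\in V$ gives a refutation of $f_a=0$ of size $O(s)$, namely $\Gamma(u;x,y,z)-\Gamma(u;x,0,0)$.

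The degrees of the irreducible components of $V$ sum to at most $s^{O(s)}$. To see this, fix $j$ and intersect $V$ with a generic complex affine subspace of codimension $j$. Each component $Z$ of dimension $j$ contributes $\deg Z$ points that lie on no other component. These are isolated points of the intersection, so Theorem~\ref{thm:components} bounds their total number. Now sum over the $O(s)$ values of $j$.

Let $Z$ be a component, and let $Z'$ be the Zariski closure of its projection to the coordinates $a$. Then $\deg Z'\le\deg Z$ \cite{Hei83}. Suppose that $\dim Z'\ge\lfloor n/2\rfloor$. Then $Z$ projects dominantly onto some $\lfloor n/2\rfloor$ of the coordinates $a_i$, and so has a point at which these are algebraically independent. Setting the remaining variables to $0$ contradicts (a) when $c$ is small. Hence $\dim Z'<n/2$.

An irreducible variety of dimension $e$ and degree $d$ contains at most $d\,2^{ne}$ points of $A_1\times\dots\times A_n$. This follows by induction on $e$: slice along a non-constant coordinate and apply B\'ezout's inequality. Summing over components and shapes, at most $s^{O(s)}2^{n^2/2}$ points of the grid have refutations of size at most $s$. For small $c$ this is at most $2^{3n^2/4}$.

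(c) Let $A_i$ be the set of complex roots of $t^{2^n}-p_i$. By Besicovitch's theorem \cite{Bes40}, real radicals of distinct primes generate a field of the largest possible degree, here $[\QQ(a_1,\dots,a_n):\QQ]=2^{n^2}$. The conjugates of $a$ therefore fill the grid $A_1\times\dots\times A_n$. A refutation for $a$ gives one of the same size for every point of the grid, so (b) applies.
\end{proof}

\subsection{Small Depth and Positive Characteristic}\label{sec:depth}

For IPS refutations of small degree and generic weights, a much simpler argument is available. It uses the dimension measure of Shoup and Smolensky \cite{SS97}, and works in every characteristic. The \emph{formal degree} of a leaf is $1$, also for a constant. It is the maximum over the inputs at a sum gate, and their total at a product gate.

\begin{proposition}\label{prop:degree}
Let $\FF$ be a field, let $\FF_0$ be the subfield of elements algebraic over its prime field, and let $a_1,\dots,a_n\in\FF$ be algebraically independent over $\FF_0$. Suppose that $f=1+\sum_ia_ix_i$ has an IPS refutation of formal degree $D$ with $\kappa$ distinct constants outside $\FF_0$. Then $(nD+1)^{\kappa+n}\ge2^{n(n-1)/2}$.
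\end{proposition}

\begin{proof}
Let $C$ be the refutation and let $\alpha$ be Boolean. Substituting $y=f(\alpha)$ into the polynomial $(C(\alpha,y,0)-C(\alpha,0,0))/y$ gives $1/f(\alpha)$. So $1/f(\alpha)$ is a polynomial of degree at most $D$ over $\FF_0$ in the $a_i$ and the $\kappa$ constants.

Let $L_i$ be the set of the $2^{i-1}$ Boolean points whose last $1$ is in position $i$. The elements $1/f(\alpha)$ with $\alpha\in L_i$ have distinct simple poles as functions of $a_i$. They are thus linearly independent over $\FF_0(a_1,\dots,a_{i-1})$. By induction, the $2^{n(n-1)/2}$ products $\prod_{i=1}^n1/f(\alpha^{(i)})$ with $\alpha^{(i)}\in L_i$ are linearly independent over $\FF_0$. They all lie in the span of at most $(nD+1)^{\kappa+n}$ monomials.
\end{proof}

The proof does not use the bound on fan-in. A circuit of depth $\Delta$ with $s$ wires and unbounded fan-in has formal degree at most $s^\Delta$. So, for fixed $0<\varepsilon\le1$, a depth-$\Delta$ refutation with at most $n^{2-\varepsilon}$ distinct constants outside $\FF_0$ has $2^{\Omega(n^\varepsilon/\Delta)}$ wires, with no multilinearity assumption. The proposition gives nothing superlinear when $D$ is exponential.

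\section{Conclusions and Open Problems}

Refutations of subset sum can require almost quadratic size even when they may use arbitrary circuits, arbitrary constants and inequalities. The reason is that a polynomial identity with a circuit of size $S$ has at most $S^{O(S)}$ connected families of valid constants. An arrangement of $2^m$ hyperplanes in $\RR^{m+1}$ has only $2^{O(m^2)}$ chambers, so counting chambers cannot go beyond quadratic bounds. The following questions remain.

\begin{enumerate}
\item \textbf{Super-polynomial bounds at constant depth}: In characteristic zero, does $1+\sum_ia_ix_i=0$ with algebraically independent weights require constant-depth IPS refutations of super-polynomial size? By Proposition~\ref{prop:degree}, a short refutation would need almost $n^2$ distinct transcendental constants.

\item \textbf{Explicit instances for CPS}: The hard instances of Theorem~\ref{thm:main} come from counting, and field automorphisms do not preserve CPS refutations. Can one name weights $a$ for which $\ks_a=0$ requires superlinear CPS refutations?

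\item \textbf{Positive characteristic}: Is there a superlinear lower bound for IPS refutations of unbounded degree in characteristic $p$? The analogue of Theorem~\ref{thm:components} is false there.

\item \textbf{Small coefficients}: Is there an instance whose unrestricted IPS refutations are superlinear in its length in bits?
\end{enumerate}

\end{document}
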